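\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title{The growth of cross-ratio degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prescribing $n-3$ cross-ratios of $n$ points on the projective line
typically leaves finitely many configurations, and Silversmith asked
how fast their largest possible number $C(n)$ grows. We prove that
$C(n)^{1/n}$ tends to a limit between $1.753$ and $1.875$. In
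particular, the known upper bound of order $2^n$ is exponentially too
large. The lower bound comes from Laman graphs on $m$ vertices with at
least $3.076^m$ realisations on the complex sphere. The exact value of
the limit remains open.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Let $P$ be a set of $n \geq 3$ {\em labels}, and let $M_{0,P}$ be the
variety of injective maps $P \to \PP^1$ up to $\PGL_2$. A {\em
quadruple} is a four-element subset of $P$, and a {\em system} on $P$
is a list $\cU$ of $n-3$ quadruples. Taking cross-ratios gives a
morphism
\[ M_{0,P} \to \prod_{S \in \cU} M_{0,S} \]
between varieties of dimension $n-3$. Its degree $d(\cU)$, which is
zero if the morphism is not dominant, is the {\em cross-ratio degree}
of $\cU$. Write $C(n)$ for the largest degree of a system on $n$
labels.

Graphs are a rich source of systems. Give each vertex $v$ of a graph
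$G$ two labels $x_v,y_v$, and each edge $vw$ the quadruple
$\{x_v,y_v,x_w,y_w\}$. If $G$ has $m$ vertices and $2m-3$ edges, then
this is a system, and we write $d(G)$ for its degree. If $d(G)>0$, then
any $j \geq 1$ of the quadruples cover at least $j+3$ labels, so that
$G$ is a Laman graph. Gallet, Grasegger, and Schicho \cite{GGS} showed
that $d(G)$ then counts the realisations of $G$ on the complex sphere
with general edge lengths, up to rotation. Write $L(m)$ for the largest
value of $d(G)$ among graphs with $m$ vertices.

The problem of finding the growth of $C(n)$ is due to Silversmith
\cite{Sil24}, who gave a lower bound of order $2^{n/2}$, an upper bound
of order $2^n$, and numerical data for $n \leq 14$. Very recently,
Maniyar \cite{Man} proved that $C(8)=4$. For individual systems there
is an upper bound in terms of perfect matchings \cite{Sil22}, and there
is a criterion for the degree to be positive \cite{BELL}. Better lower
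bounds on $C(n)$ follow from those on $L(m)$, which are obtained by
gluing copies of small graphs found by computer \cite{BELT,Gra}. To our
knowledge these all have a base below $3$, while the best upper bound on
$L(m)$ has base about $3.46$ \cite{BET}.

In this paper we improve both exponents for $C(n)$. We show that
$\gamma:=\lim C(n)^{1/n}$ and $\sigma:=\lim L(m)^{1/m}$ satisfy
\[ 1.753 < \big(6+2\sqrt3\big)^{1/4} \leq \sqrt{\sigma} \leq \gamma
\leq \frac{15}{8}=1.875. \]
This decides, in the negative, whether cross-ratio degrees can be as
large as $2^{n-o(n)}$. It falls short of a complete solution of
Silversmith's problem, since we do not determine $\gamma$.

All varieties are over $\CC$, and a list of quadruples of the wrong
length is given degree zero. Our proofs rest on two known results. The
first is Bernstein's theorem \cite{Ber}: if $N$ polynomials in $N$
variables have their exponents in lattice polytopes $Q_1,\ldots,Q_N$,
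then they have at most $\MV(Q_1,\ldots,Q_N)$ isolated common zeros in
$(\CC^*)^N$. For general coefficients on supports with convex hulls
$Q_i$ there are exactly this many zeros, all nondegenerate. The mixed
volume $\MV$ is monotone and multilinear, and it is normalised to be
$1$ on $N$ copies of the standard simplex.

The second is a recursion for $d(\cU)$ \cite{GGS,Gol,BELL}. Fix a
member $S_0=\{a,b,c,d\}$ of $\cU$. Call a partition $P=A \sqcup B$ with
$a,b \in A$ and $c,d \in B$ {\em allowed} if no other member of $\cU$
has exactly two labels in $A$. Let $\cU_A$ be the list on $A \cup
\{*\}$ of the members with at least three labels in $A$, where a label
outside $A$ is replaced by $*$, and define $\cU_B$ likewise. Then
\begin{equation} \label{eq:rec}
d(\cU)=\sum_{A \sqcup B \text{ allowed}} d(\cU_A)\, d(\cU_B).
\end{equation}
Indeed, the point $ab|cd$ of $\Mbar_{0,S_0}$ pulls back to the sum of
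the boundary divisors $\Mbar_{0,A \cup \{*\}} \times \Mbar_{0,B \cup
\{*\}}$, and on such a divisor every other cross-ratio is constant or
comes from one of the factors. Note that $\cU_B$ arises from $\cU$ by
deleting $S_0$ and the members of $\cU_A$ and then identifying all
labels in $A$. If $|A|=2$, then $d(\cU_A)=1$.

The sections are arranged as follows. Section~\ref{sec:Gluing} shows
that the two limits exist. In Section~\ref{sec:Quadrics} we bound the
number of solutions of sparse systems of multilinear quadrics, which
yields the upper bound. Section~\ref{sec:Contract} extracts from
\eqref{eq:rec} a rule for contracting part of a system, and
Section~\ref{sec:Chains} studies the parts to which we apply it, namely,
chains of triangles. In Section~\ref{sec:Linking} we link many chains
together and obtain the lower bound. Section~\ref{sec:Exact} discusses
the remaining gap.

\section{Gluing} \label{sec:Gluing}

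In this section we record the standard gluing argument, which goes back
to \cite{BS} for graphs. We begin with the smallest system of degree
greater than one.

\begin{ex} \label{ex:triangle}
Let $G$ be a triangle with vertices $u,v,w$. The cross-ratio for the
edge $uv$ fixes the four points of $u$ and $v$ up to $\PGL_2$; put those
of $u$ at $0$ and $\infty$. The cross-ratio for $uw$ says that the
points of $w$ are $z$ and $\lambda z$ for a given $\lambda$. The
cross-ratio for $vw$ then gives a quadratic equation for $z$ with two
distinct roots. Hence $d(G)=2$. \hfill $\diamondsuit$
\end{ex}

\begin{prop} \label{prop:limits}
The limits $\gamma$ and $\sigma$ exist, and
\[ \gamma=\sup_{n \geq 4} C(n)^{1/(n-3)}, \qquad
\sigma=\sup_{m \geq 3} L(m)^{1/(m-2)}, \qquad \sigma \leq \gamma^2. \]
\end{prop}

\begin{proof}
Take systems on two sets of labels with exactly three labels in common.
After placing these three at $0,1,\infty$, the two sets of conditions
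are independent of each other, so the degree of the union is the
product of the degrees. Thus $C(n+n'-3) \geq C(n)C(n')$. Gluing two
graphs along an edge gives $L(m+m'-2) \geq L(m)L(m')$ in the same
manner. Since $C(4)=1$ and $L(3)=2$, all these numbers are positive, and
Fekete's lemma applies. The last inequality follows from $L(m) \leq
C(2m)$.
\end{proof}

\section{Multilinear quadrics} \label{sec:Quadrics}

The goal of this section is the following upper bound.

\begin{thm} \label{thm:Upper}
For all $n \geq 3$ we have $C(n) \leq (15/8)^{n-3}$. In particular,
$\gamma \leq 15/8$.
\end{thm}

A cross-ratio condition is a quadratic equation in which no variable is
squared. We will remove the squares from a general quadratic system one
variable at a time, and show that each time a definite {\em fraction}
of the solutions escapes to infinity. Counting the escaping solutions by
a mixed volume is the basic step of the polyhedral method of \cite{HS}.

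\begin{prop} \label{prop:quadrics}
Let $S_1,\ldots,S_N$ be subsets of $[N]$, and let $d_v$ be the number
of indices $i$ with $v \in S_i$. For each $i$ let $f_i$ be a linear
combination of square-free monomials of degree at most $2$ in the
variables $z_v,\ v \in S_i$. Then $f_1,\ldots,f_N$ have at most
\[ 2^N \prod_{v=1}^N \big(1-2^{-d_v}\big) \]
isolated common zeros in $(\CC^*)^N$.
\end{prop}

\begin{proof}
For $W \subseteq [N]$ let $Q_i(W)$ be the Newton polytope of the general
polynomial of degree at most $2$ in the $z_v,\ v \in S_i$, in which
$z_v^2$ appears only if $v \in W$. Set
$\nu(W):=\MV(Q_1(W),\ldots,Q_N(W))$. We need to bound $\nu(\emptyset)$.
As $\nu([N]) \leq 2^N$, it suffices to prove that
\begin{equation} \label{eq:step}
\nu(W \setminus \{v\}) \leq \big(1-2^{-d_v}\big)\, \nu(W)
\quad \text{for } v \in W.
\end{equation}

Let $\Delta_i$ be the convex hull of $0$ and the basis vectors indexed
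by $S_i$. Define $R_i:=\Delta_i$ if $v \in S_i$ and $R_i:=Q_i(W)$
otherwise, and set $\rho:=\MV(R_1,\ldots,R_N)$. Since $Q_i(W) \subseteq
2\Delta_i$, we have
\begin{equation} \label{eq:fraction}
\nu(W) \leq 2^{d_v} \rho.
\end{equation}

Now choose general polynomials $g_i$ of the shape that defines $Q_i(W
\setminus \{v\})$. For $v \in S_i$ write $g_i=z_v \ell_i+q_i$, where
$\ell_i$ and $q_i$ do not involve $z_v$, and choose a general constant
$c_i$. Consider the equations
\[ g_i+\epsilon c_i z_v^2=0 \quad (v \in S_i), \qquad
g_j=0 \quad (v \not\in S_j), \]
whose exponents lie in the polytopes for $W$. For $\epsilon=0$ they have
$\nu(W \setminus \{v\})$ nondegenerate solutions in the torus. These
persist, and stay bounded, for small $\epsilon$.

To find further solutions, substitute $z_v=w/\epsilon$ and multiply the
equations of the first kind by $\epsilon$. They become
\[ w(c_i w+\ell_i)+\epsilon q_i=0, \]
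while those of the second kind do not change. On the torus, and for
$\epsilon=0$, this is a general system with Newton polytopes $R_i$,
because $\ell_i$ is a general affine-linear form in the variables
indexed by $S_i \setminus \{v\}$. Its $\rho$ nondegenerate solutions
persist as well. Along them $z_v$ tends to infinity as $\epsilon \to 0$,
so they differ from the earlier ones. Bernstein's theorem now gives
$\nu(W) \geq \nu(W \setminus \{v\})+\rho$, and together with
\eqref{eq:fraction} this proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}.]
Let $\cU$ be a system of positive degree on $n \geq 4$ labels, and set
$N:=n-3$. Prescribe general cross-ratios and fix the points of three
labels, so that there are $d(\cU)$ solutions. Choose the coordinate on
$\PP^1$ such that no point in any of these solutions is $0$ or $\infty$.
The solutions are then isolated zeros in $(\CC^*)^N$ of $N$ polynomials
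of the form
\[ (z_a-z_b)(z_c-z_d)-\lambda (z_a-z_c)(z_b-z_d), \]
in which the three fixed points are constants.
Proposition~\ref{prop:quadrics} applies, with all $d_v \geq 1$ and
$\sum_v d_v \leq 4N$. The function $s \mapsto \log(1-2^{-s})$ is
increasing and concave for $s>0$, so $d(\cU) \leq 2^N(15/16)^N$.
\end{proof}

\section{Contracting a subsystem} \label{sec:Contract}

In this section $H$ is a list of quadruples, of any length, in a set $V$
of labels. For $I \subseteq V$ with $|I|=|V|-|H|$ let $\delta_H(I)$ be
the number of injective maps $V \to \PP^1$ that take prescribed general
values on $I$ and have prescribed general cross-ratios on the members
of $H$. For $I$ of any other size set $\delta_H(I):=0$. With three new
labels $r_1,r_2,r_3$ we have
\[ \delta_H(I)=d(H \cup \cW_I), \quad \text{where }
\cW_I:=\big(\{r_1,r_2,r_3,p\}\big)_{p \in I}. \]

Let $\pi$ be a partition of $V$. A {\em transversal} of $\pi$ is a set
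that contains exactly one label from each block. If $\cW$ is a list of
quadruples that each meet $V$ in at most one label, then $\cW/\pi$
denotes the list obtained by identifying the labels in each block. The
following lemma says that the numbers $\delta_H(I)$ can be distributed
over partitions in a way that is valid inside any larger system.

\begin{lm} \label{lm:contract}
There exist integers $m_\pi \geq 0$, indexed by the partitions $\pi$ of
$V$ into $|V|-|H|$ blocks, with the following properties.
\begin{enumerate}
\item For each $I \subseteq V$, the number $\delta_H(I)$ is the sum of
the $m_\pi$ over the partitions of which $I$ is a transversal.
\item If $H \cup \cW$ is a system on a set $P \supsetneq V$, and each
member of $\cW$ meets $V$ in at most one label, then $d(H \cup \cW)
\geq \sum_\pi m_\pi\, d(\cW/\pi)$.
\end{enumerate}
\end{lm}

\begin{proof}
We use induction on $|H|$. For empty $H$ the partition into singletons
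gets the number $1$. Otherwise, fix a member $S_0=\{a,b,c,d\}$ of $H$.
Call $A \subseteq V$ {\em admissible} if $A \cap S_0$ is $\{a,b\}$ or
$\{c,d\}$, no other member of $H$ has exactly two labels in $A$, and
exactly $|A|-2$ members have at least three labels in $A$. The latter
members form a system $H_A$ on $A \cup \{*\}$. The members with at most
one label in $A$ form a list $H/A$ in the set $V/A$ obtained by
identifying all labels in $A$, and we have $|V/A|-|H/A|=|V|-|H|$. Define
\[ m_\pi:=\sum_A d(H_A)\, m_{\pi/A}, \]
where $A$ runs over the admissible sets contained in a block of $\pi$,
and where $m_{\pi/A}$ is the number that induction attaches to $H/A$ and
the induced partition of $V/A$.

Let $\cW$ be as in (2). Each admissible $A$ gives an allowed partition
$A \sqcup (P \setminus A)$. Since $P \neq V$, different sets $A$ give
different terms of \eqref{eq:rec}. Hence
\begin{equation} \label{eq:inside}
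d(H \cup \cW) \geq \sum_{A \text{ admissible}} d(H_A)\,
d(H/A \cup \cW/A).
\end{equation}
The members of $\cW/A$ meet $V/A$ in at most one label, so (2) follows
by induction.

For (1) we may assume that $|I|=|V|-|H|$, and we claim that equality
holds in \eqref{eq:inside} for $\cW=\cW_I$. A non-zero term of
\eqref{eq:rec} with $r_1,r_2,r_3$ on one side comes from an admissible
set. In any other term, one side $A$ contains just one of the three, say
$r_1$. Then no member of $\cW_I$ has three labels in $A$, so $r_1$
appears in no quadruple of the list on $A \cup \{*\}$. As this set has
at least four labels, that list has degree zero. This proves the claim.

Finally, if an admissible $A$ contains two labels from $I$, then
$\cW_I/A$ has a repeated member and the term for $A$ vanishes; in this
case $I$ is not a transversal of any partition that has $A$ inside a
block. For the other admissible $A$, the second factor in
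\eqref{eq:inside} is $\delta_{H/A}$ evaluated at the image of $I$. So
(1), too, follows by induction.
\end{proof}

\section{Chains of triangles} \label{sec:Chains}

For $k \geq 1$ let $T_k$ be the graph with vertices $u_0,\ldots,u_k$ and
$w_1,\ldots,w_k$ that is the union of the $k$ triangles $u_{i-1}u_iw_i$.
We call it a {\em chain}. Its $k+2$ {\em outer} vertices
$u_0,u_k,w_1,\ldots,w_k$ have degree two, and the other vertices have
degree four.

For any graph $G$ we write $\delta_G$ for the function of
Section~\ref{sec:Contract} attached to its list of quadruples. For a set
$I$ of labels let $\mu_G(I)$ be the number of {\em matchings} of the
labels outside $I$, by which we mean bijections from these labels to the
edges of $G$ that send $x_v$ and $y_v$ to edges at $v$. Matchings bound
cross-ratio degrees from above \cite{Sil22}. For chains they also do so
from below.

\begin{lm} \label{lm:chain}
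If all labels in $I$ belong to outer vertices of $T_k$, then
$\delta_{T_k}(I) \geq \mu_{T_k}(I)$.
\end{lm}

\begin{proof}
We may assume that $|I|=k+2$, as otherwise there are no matchings. For
$k=1$ we have $\delta_{T_1}(I)=2$ by Example~\ref{ex:triangle}. Also
$\mu_{T_1}(I)=2$, whether the three labels outside $I$ belong to three
different vertices or to only two.

For $k>1$ write $T_k$ as the union of $G_1=T_{k-1}$ and the last
triangle $G_2$. Let $x,y$ be the labels of their common vertex. These do
not lie in $I$, which therefore splits into parts $I_1$ and $I_2$.
Sorting matchings by the set $J \subseteq \{x,y\}$ of labels sent into
$G_2$, we find
\[ \mu_{T_k}(I)=\sum_{J} \mu_{G_1}(I_1 \cup J)\,
\mu_{G_2}(I_2 \cup J^c), \]
where $J^c:=\{x,y\} \setminus J$. The common vertex is outer in both
$G_j$. So, by induction, it suffices to prove that
\begin{equation} \label{eq:glue}
\delta_{T_k}(I) \geq \sum_{J} \delta_{G_1}(I_1 \cup J)\,
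\delta_{G_2}(I_2 \cup J^c).
\end{equation}
We may assume that the right-hand side is non-zero.

Let $Y_j$ be the variety of injective maps from the labels of $G_j$ to
$\PP^1$ with prescribed general values on $I_j$ and prescribed general
cross-ratios. Then $Y_1$ and $Y_2$ are smooth, and their dimensions add
up to $2$. Recording the points of $x$ and $y$ maps both of them to the
complement $O$ of the diagonal in $\PP^1 \times \PP^1$. The group
$\PGL_2$ is transitive on $O$, and moving the values on $I_2$ by an
element $g$ replaces $Y_2$ by $gY_2$. By Kleiman's theorem \cite{Kle},
for general $g$ the fibre product $Y_1 \times_O gY_2$ is finite and
reduced. Its points are nondegenerate solutions of the conditions for
$T_k$. They persist when all data are perturbed to general ones, so
their number is at most $\delta_{T_k}(I)$.

We now count these points. If $\dim Y_1=2$, then $Y_2$ consists of
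$\delta_{G_2}(I_2)$ points. A general $g$ moves the image of each to a
general point of $O$, above which $Y_1$ has $\delta_{G_1}(I_1 \cup
\{x,y\})$ points. This gives the right-hand side of \eqref{eq:glue}, and
the case where $\dim Y_2=2$ is symmetric.

If both $Y_j$ are curves, then pass to their smooth completions. These
map to $\PP^1 \times \PP^1$, with degrees $a_j:=\delta_{G_j}(I_j \cup
\{x\})$ and $b_j:=\delta_{G_j}(I_j \cup \{y\})$ over the two factors. So
their intersection number is $a_1b_2+b_1a_2$, which is again the
right-hand side of \eqref{eq:glue}. Each completion has finitely many
added points, and it meets the diagonal only in such points. Since
$\PGL_2$ is transitive both on $O$ and on the diagonal, for general $g$
no added point lies in the intersection.
\end{proof}

Next we count matchings in graphs built from chains. The expansion over
even subgraphs in the following proof is known. It appears in
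\cite{BC}, where it is used to reprove Schrijver's lower bound on the
number of Eulerian orientations \cite{Sch}. For the relation between
orientations and realisations of rigid graphs see \cite{BES}.

\begin{lm} \label{lm:count}
Let $G$ be a $4$-regular graph whose vertices are covered by $t$
vertex-disjoint copies of $T_k$. Then $\mu_G(\emptyset) \geq
(6+2\sqrt3)^{kt}$.
\end{lm}

\begin{proof}
Let $m=(2k+1)t$ be the number of vertices. Given a matching, direct each
edge towards the vertex whose label is matched to it. This yields an
orientation with all in-degrees equal to two, and each such orientation
arises from $2^m$ matchings.

Encode an orientation by a sign on each half-edge, with opposite signs
on the two halves of an edge. For four signs $s_1,\ldots,s_4$ the
expression
\[ \frac38 \Big(1-\frac13 \sum_{i<j} s_is_j+s_1s_2s_3s_4\Big) \]
equals $1$ if their sum is zero, and $0$ otherwise. Multiply these
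expressions over all vertices, expand, and sum over all $4^m$
orientations. A term survives only if its half-edges make up a set $F$
of whole edges, and then all degrees in $F$ are even. Let $n_2(F)$ be
the number of vertices of degree two in $F$. The sign of the term is
$(-1)^{|F|+n_2(F)}$, and this equals $1$ because $|F|-n_2(F)$ is twice
the number of vertices of degree four. Hence
\[ \mu_G(\emptyset)=2^m \cdot 4^m \Big(\frac38\Big)^m \sum_F 3^{-n_2(F)}
=3^m \sum_F 3^{-n_2(F)}. \]

We keep only those $F$ that are unions of triangles of the chains. In a
single chain, such a union is given by a sequence $\tau_1,\ldots,\tau_k$
in $\{0,1\}$. With $\tau_0:=\tau_{k+1}:=0$, its number of vertices of
degree two is $\sum_i \tau_i+\sum_i |\tau_i-\tau_{i+1}|$. So the chain
contributes the upper left entry $Z_k$ of $M^{k+1}$, where
\[ M:=\begin{bmatrix} 1 & 3^{-3/2} \\ 3^{-3/2} & 3^{-1} \end{bmatrix}. \]
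This matrix is positive definite, with largest eigenvalue
$\theta:=(6+2\sqrt3)/9>1$. The square of the first coordinate of a unit
eigenvector for $\theta$ is at least $1/2$, so $Z_k \geq
\theta^{k+1}/2$. We conclude that $\mu_G(\emptyset) \geq
(3^{2k+1}Z_k)^t \geq (9\theta)^{kt}$.
\end{proof}

\section{Linking chains along a graph of large girth}
\label{sec:Linking}

This section is devoted to the lower bound.

\begin{thm} \label{thm:Lower}
We have $\sigma \geq (6+2\sqrt3)^{1/2}>3.076$, and hence $\gamma \geq
(6+2\sqrt3)^{1/4}>1.753$.
\end{thm}

The proof has two parts. In the first, we turn the matchings of a
$4$-regular graph into forests with small components, at the price of
rerouting a small fraction of the edges. In the second, we show that
each of these forests contributes to the degree of the rerouted graph.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}, construction of the
graph.]
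Fix integers $k \geq 1$ and $q \geq 2$, and set
\[ D:=2k+4, \qquad K:=Dq, \qquad \alpha:=2/q. \]
By \cite{ES} there is a finite $D$-regular graph $\Gamma$ of girth
greater than $2K$. Let $t$ be its number of vertices. Replace each
vertex of $\Gamma$ by a copy of $T_k$, and attach two of its $D$ edges
to each outer vertex of that copy. The result is a $4$-regular graph $G$
with $m=(2k+1)t$ vertices. The edges that come from $\Gamma$ will be
called {\em links}. There are $\ell=(k+2)t \leq m$ of them.

Fix numbers $m_\pi$ for $T_k$ as in Lemma~\ref{lm:contract}; each $\pi$
has $k+2$ blocks. A {\em plan} consists of
\begin{itemize}
\item for each link, one of the four labels in its quadruple, called its
{\em head}; and
\item for each chain, a partition $\pi$ of its labels into $k+2$ blocks,
\end{itemize}
such that every block contains the head of exactly one link. The {\em
weight} of a plan is the product of the $m_\pi$ over the chains.

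Fix the heads, assume that they are distinct, and let $I$ be the set of
heads in a given chain. By Lemmas~\ref{lm:contract}(1)
and~\ref{lm:chain}, the numbers $m_\pi$ of the possible partitions for
this chain add up to at least $\mu_{T_k}(I)$. The product of these
numbers $\mu_{T_k}(I)$ over the chains counts the matchings of $G$ that
send each head to its link. So, by Lemma~\ref{lm:count}, the total
weight of all plans is at least $(6+2\sqrt3)^{kt}$.

Consider one plan. If the link $vw$ has head $x_v$, then we say that it
has {\em letter} $x$ and {\em tail} $x_w$, and likewise for $y$. For
each link, draw an arrow from the block of its head to the block of its
tail. This gives a directed graph on the $\ell$ blocks, in which every
block has one outgoing arrow and at most $D$ incoming ones. Its cycles
are disjoint, and each gives a closed trail in $\Gamma$. So there are at
most $\ell/q$ cycles. After deleting one arrow from each, we are left
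with trees that are directed towards their roots.

Now, as long as some non-root block has at least $q$ descendants
(counting itself), choose such a block as far from its root as possible
and delete its outgoing arrow. The tree split off in this step has at
least $q$ blocks and is not cut again, so there are at most $\ell/q$
steps. In the end every tree has at most $1+D(q-1) \leq K$ blocks. Thus
we have attached to the plan a set $E_0$ of at most $\alpha \ell$
deleted links, whose heads lie in the roots of the trees, one in each
root.

The number of possibilities for $E_0$, together with the heads of its
members, is at most
\[ \sum_{j \leq \alpha \ell} \binom{\ell}{j} 4^j \leq
(4e/\alpha)^{\alpha \ell}. \]
Hence one of these possibilities is shared by a family $\mathcal{P}$ of
plans of total weight
\begin{equation} \label{eq:weight}
\omega \geq (6+2\sqrt3)^{kt}\, (4e/\alpha)^{-\alpha m}.
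\end{equation}
Fix this possibility. We construct a graph $G'$ from $G$ by adding two
adjacent vertices $b',b''$ and then doing the following for each $f \in
E_0$. Delete $f$, add a vertex $b_f$ adjacent to $b'$ and $b''$, and
join $b_f$ to the vertex that carries the head of $f$. The last edge is
called a {\em root edge}, and it inherits the letter of $f$. The
subgraph $B$ on the new vertices is called the {\em base}. It consists
of triangles glued along one edge, so $d(B) \geq 1$. The graph $G'$ has
$m':=m+|E_0|+2$ vertices and $2m'-3$ edges.

In the second part we prove that $d(G') \geq \omega$. Granting this,
Proposition~\ref{prop:limits} gives $\sigma^{(1+\alpha)m} \geq
\sigma^{m'-2} \geq \omega$, and so by \eqref{eq:weight}
\[ \sigma^{1+\alpha} \geq (6+2\sqrt3)^{k/(2k+1)}\,
(4e/\alpha)^{-\alpha}. \]
Letting $q$ and $k$ tend to infinity proves the bound on $\sigma$. The
bound on $\gamma$ follows from $\sigma \leq \gamma^2$.
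\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}, the inequality $d(G')
\geq \omega$.]
We expand $d(G')$ in stages, in a fixed order. First we treat, one at a
time, the root edges and the links outside $E_0$. For such an edge $vw$
we apply \eqref{eq:rec} to its quadruple, split as $x_vx_w|y_vy_w$. We
keep only the term that identifies $x_v$ with $x_w$ and the term that
identifies $y_v$ with $y_w$, in so far as these are allowed. After that
we treat the chains, one at a time, by means of
Lemma~\ref{lm:contract}(2). At each stage the current labels are classes
of labels of $G'$, and the current system consists of the untreated
quadruples.

A plan in $\mathcal{P}$ prescribes a choice at every stage: a letter for
each edge and a partition for each chain. Different plans prescribe
different sequences of choices. Indeed, the letters and the partitions
determine the undirected trees of blocks, and the roots of these trees
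are known from the heads of $E_0$. This determines the directions of the
arrows, and hence the heads.

Call the classes obtained after all identifications prescribed by a plan
its {\em clusters}. Each tree of blocks gives one cluster, which
contains exactly one base label, attached by a root edge. The other base
labels are clusters by themselves. So at the end of the sequence of
choices we are left with the system of $B$. All terms in the expansion
are non-negative, and therefore $d(G') \geq \omega\, d(B) \geq \omega$,
provided that every prescribed choice is available at its stage.

To check this, fix a plan in $\mathcal{P}$. We use two observations.
\begin{enumerate}
\item[(a)] Each base quadruple has at most one label whose cluster is
not a singleton. Indeed, the labels of $b'$ and $b''$ are never
identified with anything, and only one of the two labels of $b_f$ is.
\item[(b)] If two labels of chains lie in the same current class, then
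they are joined by a sequence of identifications already made, in which
at most $K$ links are used, each of them once. This holds because they
lie in the same tree of blocks. These links form a trail in $\Gamma$. If
the first label belongs to an untreated chain, then the sequence leaves
it along a link.
\end{enumerate}

Suppose that we are treating an edge $vw$, say with letter $x$. We must
show that no other untreated quadruple $S$ meets both the class of $x_v$
and the class of $x_w$. If $S$ belongs to the base, then this follows
from (a). If $vw$ is a root edge, then one of the two classes is a
single base label, which lies in no other quadruple outside the base.
The same remark shows that the base labels of an untreated root edge $S$
lie in neither class. In the remaining case, $vw$ is a link and $S$
contains labels of chains $p$ and $p'$ in the two classes. These are
joined by a trail of at most $K$ links, one of which is $vw$. Either $p$
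and $p'$ lie in the same chain, or $S$ is an untreated link between
their chains. Both alternatives give a non-empty closed trail of length
at most $K+1$ in $\Gamma$, contrary to the choice of the girth.

Next suppose that we are treating a chain, with set of labels $V$. By
(b) and the girth, distinct labels in $V$ lie in distinct classes, so we
may regard $V$ as a set of current labels. It is a proper subset, since
it misses the labels of $b'$. We must show that every other untreated
quadruple $S$ meets $V$ in at most one current label. If $S$ belongs to
the base, then this follows from (a). Otherwise $S$ belongs to a second
untreated chain. Suppose that the classes of $p,p' \in S$ both meet $V$.
By (b) we obtain two trails of length at most $K$ in $\Gamma$ from the
second chain to the first. As the girth exceeds $2K$, these coincide,
and in particular they start with the same link. That link identifies
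only one label of the second chain with a label elsewhere, so $p=p'$.
Hence Lemma~\ref{lm:contract}(2) applies, and the proof is complete.
\end{proof}

\begin{re}
The graphs $G'$ have positive degree, so they are Laman graphs. By
Proposition~\ref{prop:limits} and \cite{GGS}, for every sufficiently
large $m$ there is a Laman graph on $m$ vertices with more than
$3.076^m$ realisations on the complex sphere. The proof does not name
such a graph, because $E_0$ is found by the pigeonhole principle.
\end{re}

\section{The exact constants} \label{sec:Exact}

Theorems~\ref{thm:Upper} and~\ref{thm:Lower} leave a gap of less than
seven per cent between the two bounds on $\gamma$, and they leave the
following question.

\begin{prb}
What are the values of $\gamma$ and $\sigma$? Is $\gamma^2=\sigma$?
\end{prb}

We cannot answer it, but the next two examples show where our arguments
stop.

\begin{ex}
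Four general multilinear quadrics in the same four variables have the
Newton polytope $\{z \in [0,1]^4 \mid \sum_v z_v \leq 2\}$, of volume
$1/2$. So they have $12$ common zeros. Disjoint copies of this system
show that no argument that uses only multilinearity, the degree, and
the number of variables per equation can give a base below $12^{1/4}
\approx 1.861$. A substantially better upper bound has to use more, for
instance that any $j$ quadruples cover at least $j+3$ labels.
\hfill $\diamondsuit$
\end{ex}

\begin{ex}
Let $G$ be the line graph of a cubic graph, and let $m$ be the number of
vertices of $G$. Its edges split into $2m/3$ triangles, and orienting
each triangle cyclically shows that $\mu_G(\emptyset) \geq 2^{5m/3}$. If
a rerouting argument as in Section~\ref{sec:Linking} worked for these
graphs, then it would give $\gamma \geq 2^{5/6} \approx 1.782$. We have
not proved this. Neighbouring triangles share two labels and there are
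no links to separate them, so that Lemma~\ref{lm:contract}(2) does not
apply. \hfill $\diamondsuit$
\end{ex}

\end{document}
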